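\documentclass{article}

\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\OBDD}{\mathrm{OBDD}}
\newcommand{\SDD}{\mathrm{SDD}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{OBDD and SDD Refutations Need Superpolynomial Size\\ Even With Reordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solvers based on ordered binary decision diagrams (OBDDs) or sentential decision diagrams (SDDs) refute a formula by three operations: conjunction, weakening, and changing the variable order or variable tree. The known lower bounds forbid or restrict one of the last two.

We prove superpolynomial lower bounds when all three are available. There are CNFs of size $n$ whose dag-like $\OBDD(\wedge,w,r)$ refutations have size $n^{\Omega(\log n/\log\log n)}$, which settles an open problem in proof complexity \cite{BIKRS21}. We also construct explicit CNFs whose SDD refutations have size $n^{\Omega(\log\log n)}$, with weakening and any number of local changes to the variable tree.
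\end{abstract}

\section{Introduction}

\emph{Knowledge compilation} looks for representations of boolean functions that are small and easy to manipulate \cite{DM02}. \emph{Ordered binary decision diagrams (OBDDs)} support conjunction and entailment in polynomial time. So do \emph{sentential decision diagrams (SDDs)} \cite{Darwiche11}, which can be exponentially smaller, as Bova proved \cite{Bova16}.

In applications both languages are used dynamically. A solver starts from the clauses of a formula and conjoins them. It discards information, for instance by quantifying variables away. When the diagrams grow, it changes the variable order \cite{Rudell93} or the variable tree \cite{CD13}. The cost of such a computation lies in the intermediate diagrams, and succinctness results about single functions do not bound it. Indeed, on an unsatisfiable formula the final diagram is just $\bot$.

Atserias, Kolaitis, and Vardi \cite{AKV04} modelled these computations by a proof system with conjunction and weakening. Itsykson et al.\ \cite{IKRS20} added reordering, which gives the system $\OBDD(\wedge,w,r)$, and Berkholz and Micun \cite{BM26} defined the analogous systems for SDDs. Already with a fixed order, the OBDD system simulates resolution and cutting planes with small coefficients \cite{AKV04}. Reordering makes it strictly stronger \cite{BIKS18}.

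Exponential lower bounds are known without reordering \cite{Krajicek08} and without weakening \cite{IKRS20,dCM22,BM26}. For the full system the basic question has remained open \cite{BIKRS21}:
\begin{quote}
\textit{Does every unsatisfiable CNF have a polynomial size refutation by decision diagrams, if weakening and reordering are both allowed?}
\end{quote}
The obstacle is that lower bounds with weakening come from communication complexity. They split the variables between two players at a cut of the order. A refutation with many orders offers no common cut.

\paragraph{Contribution.} We answer the question in the negative. More precisely, \emph{there are unsatisfiable CNFs of size $n$ whose $\OBDD(\wedge,w,r)$ refutations have size $n^{\Omega(\log n/\log\log n)}$} (Theorem~\ref{th:obdd}). The refutations are dag-like and may change the order arbitrarily, any number of times.

The succinctness of SDDs does not change the answer. \emph{There are explicit unsatisfiable CNFs of size $n$ whose SDD refutations, with weakening and local restructuring, have size $n^{\Omega(\log\log n)}$} (Theorem~\ref{th:sdd}). Local restructuring includes the rotations and swaps of \cite{CD13} and the rule of \cite{BM26}.

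The proofs use one split of the variables, fixed before the refutation is given, and rest on two observations.

The first is that no order can interleave the inputs of two players evenly if one input consists of a few large packets of information and the other of many small ones. In a typical interval of the order one player has noticeably less to say than the other. If that player speaks, then an OBDD in \emph{any} order is evaluated with slightly less communication than it takes to send a whole input.

The second is that this slight saving suffices. For suitable formulas, every protocol that finds a falsified clause with less than trivial communication can be made very small by deleting a few inputs. We apply this after each line of the refutation, so that costs do not accumulate.

Gaining from imbalance goes back to Raz \cite{Raz09}. There the imbalance comes from a random split of the variables, whereas here it comes from the inputs. Lemma~\ref{lem:gap} adapts the bottleneck counting of Haken and Cook \cite{HC99} in the form given by Sokolov \cite{Sokolov24}. Deleting rows and columns along a dag is also the method of \cite{GGKS20}. For SDDs we use in addition the density-restoring partitions of \cite{GLMWZ16,GPW17} and a form of Grigoriev's functional for Tseitin formulas \cite{Grigoriev01}.

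\paragraph{Organization.} Section~\ref{sect:back} defines the proof systems and recalls the known bounds. Section~\ref{sect:main} proves the lower bounds, first for OBDDs and then for SDDs. Section~\ref{sect:disc} discusses what remains open.

\section{Background}\label{sect:back}

\paragraph{SDDs and OBDDs.} A \emph{vtree} is a rooted, ordered, full binary tree whose leaves are distinct variables. An \emph{SDD respecting a vtree $T$} is a constant, a literal on a leaf of $T$, or a circuit $\bigvee_i (P_i\wedge S_i)$ of the following kind. For some internal node $v$ of $T$, the $P_i$ are SDDs respecting the left subtree of $v$, the $S_i$ are SDDs respecting its right subtree, and every assignment satisfies exactly one $P_i$. Subcircuits may be shared.

OBDDs correspond to right-linear vtrees, that is, to variable orders. The \emph{width} of a function in an order is the maximum, over prefixes of the order, of the number of distinct subfunctions obtained by assigning the prefix. The width is at most the number of nodes of any OBDD for the function in that order. Conversely, a function of $N$ variables and width $W$ has an OBDD of size $O(NW)$.

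\paragraph{Refutations.} A \emph{refutation} of a CNF $F$ is a sequence of \emph{lines}, each an SDD with a vtree that it respects, ending in $\bot$. All vtrees have the same leaves, which include the variables of $F$. Each line is obtained by one of three rules.
\begin{description}
\item[(Axiom)] It is equivalent to a clause of $F$.
\item[(Inference)] It is entailed by the conjunction of two earlier lines, possibly equal, that have the same vtree as it.
\item[(Restructuring)] It is equivalent to an earlier line with another vtree.
\end{description}
Inference covers conjunction and weakening, and hence existential quantification. The \emph{size} of a refutation is its total number of gates, wires, and vtree nodes. Leaves that are not variables of $F$, such as the one used in \cite{Bova16}, are set to $0$ in all our arguments.

In $\OBDD(\wedge,w,r)$ all lines are OBDDs and restructuring is unrestricted. In $\SDD(\wedge,w,r^*)$ the lines are arbitrary SDDs and restructuring is \emph{local}: after renaming internal nodes, all but at most ten nodes have the same neighbours in the two vtrees. Rotating, swapping children, and moving a leaf or a whole subtree to another place are all local.

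Reordering an OBDD can be done in small steps; see also \cite{BM26}.

\begin{lemma}\label{lem:swap}
An $\OBDD(\wedge,w,r)$ refutation of size $s$ can be turned into one with at most $s^3$ lines, each of width at most $s^2$, in which every reordering exchanges two adjacent variables.
\end{lemma}
\begin{proof}
Let $f$ have width at most $s$ in the orders $\pi$ and $\sigma$. Starting from $\pi$, move the variables forward to their places in $\sigma$, from first to last, by fewer than $s^2$ adjacent exchanges. Every prefix that arises is $A\cup B$, for a prefix $A$ of $\pi$ and a prefix $B$ of $\sigma$.

For each of $A$ and $B$, fix one representative assignment per subfunction. Given an assignment to $A\cup B$, replace its $A$-part by the representative, and then replace the $B$-part of the result by the representative. The subfunction is unchanged, and the outcome is determined by the two representatives. So there are at most $s^2$ subfunctions.
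\end{proof}

In particular, $\SDD(\wedge,w,r^*)$ polynomially simulates $\OBDD(\wedge,w,r)$.

Removing edges from a vtree splits it into components. A \emph{box} is a set of assignments that is a product of one set for each component.

\begin{lemma}\label{lem:box}
Let $f$ have an SDD with at most $s$ gates respecting $T$, and remove $\ell$ edges from $T$. The assignments can be partitioned into at most $2(2s+2)^\ell$ boxes, on each of which $f$ is constant.
\end{lemma}
\begin{proof}
For a node $v$, let $\mathcal{G}_v$ consist of the constants, the sub-SDDs respecting the subtree at $v$, and their negations. Then $|\mathcal{G}_v|\le 2s+2$. The negation of $\bigvee_i(P_i\wedge S_i)$ is $\bigvee_i(P_i\wedge\neg S_i)$. Hence, if $v$ has children $v_l$ and $v_r$, every member of $\mathcal{G}_v$ is an arithmetic sum of products $gg'$ with $g\in\mathcal{G}_{v_l}$ and $g'\in\mathcal{G}_{v_r}$.

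Expand $f$ in this way down to the leaves, and group the terms by the functions chosen at the lower ends of the removed edges. Each group is a product of nonnegative integer valued functions, one for each component. The groups sum to $f\le 1$, so the nonzero ones are indicators of disjoint boxes. Do the same for $\neg f$.
\end{proof}

\paragraph{Rectangles.} We divide the variables of a formula between Alice and Bob. We call certain assignments to Alice's variables \emph{rows}, and certain assignments to Bob's variables \emph{columns}. A \emph{point} is a pair of a row and a column, and a \emph{rectangle} is a product $X\times Y$ of a set of rows and a set of columns. A \emph{protocol} on a rectangle splits it recursively in two, each time by rows or by columns. We measure protocols by their number of nonempty leaves.

\paragraph{Restricted Lower Bounds.} The known bounds for OBDDs can be summarized as follows.

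\begin{theorem}[\cite{Krajicek08,IKRS20,BIKRS21}]\label{th:known}
Each of the following systems needs exponential size on some family of CNFs:
\begin{itemize}
\item $\OBDD(\wedge,w,r)$ without reordering;
\item $\OBDD(\wedge,w,r)$ without weakening;
\item tree-like $\OBDD(\wedge,w,r)$ with at most $\epsilon\log N$ orders, where $N$ is the number of variables and $\epsilon>0$ is a constant.
\end{itemize}
\end{theorem}

To the best of our knowledge, no superpolynomial bound was known for the full system, even in the tree-like case. We do not use Theorem~\ref{th:known}.

\section{Superpolynomial Lower Bounds}\label{sect:main}

Logarithms are binary, and all estimates are for sufficiently large parameters.

\subsection*{OBDDs}

\paragraph{Covering Formulas.} Let $K$ be a large integer constant, fixed in Lemma~\ref{lem:imb}. Let $c>0$ be a small constant, fixed in Theorem~\ref{th:obdd}. For even $\lambda$, put
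\[
m=2^\lambda,\quad t=\lambda^2,\quad u=\lfloor c\lambda/\log\lambda\rfloor,\quad k=tu^2,\quad \Delta=tu,\quad w=(3K+7)k.
\]
The constants in terms $k^{O(k)}$ below depend on $K$ but not on $c$. Since $k\le\lambda^4$,
\begin{equation}\label{eq:small}
k^{O(k)}=m^{O(c\Delta)}.
\end{equation}

Alice owns $2k$ \emph{blocks} of $m^K$ variables each, and Bob owns $Kk$ blocks of $m$ variables each. The formula $F_\lambda$ has a clause $\neg v\vee\neg v'$ for every two variables in a common block, and it has $m^{2K+5}$ \emph{positive} clauses, chosen below. Its size is $m^{\Theta(1)}$.

A row makes exactly $k$ variables true, in distinct blocks. A column makes one variable true in each of Bob's blocks. There are at least $H=m^{Kk}$ rows and exactly $H$ columns. A point can falsify only positive clauses. We say that a row or column \emph{misses} a positive clause if none of its true variables occurs in it.

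\begin{proposition}\label{prop:formula}
The positive clauses can be chosen so that the following hold.
\begin{description}
\item[(F1)] $F_\lambda$ is unsatisfiable.
\item[(F2)] For any $w$ positive clauses, at most $2^w$ rows and at most $2^w$ columns miss all of them.
\item[(F3)] Each positive clause is missed by at most an $e^{-\lambda}$ fraction of the columns.
\end{description}
\end{proposition}
\begin{proof}
Put each variable in each positive clause independently with probability $p=\lambda/k$. We show that each property holds with probability $1-o(1)$.

There are $2^{O(\lambda^5)}$ assignments satisfying the block clauses. Each has at most $(K+2)k$ true variables, so it falsifies a random clause with probability at least $4^{-p(K+2)k}=m^{-2K-4}$. It therefore satisfies all positive clauses with probability at most $e^{-m}$. This gives (F1).

There are at most $m^{K+1}$ variables. The probability that some $w$ clauses all omit some $w$ variables is at most $(m^{3K+6}e^{-pw})^w\le m^{-w}$. Otherwise a row or column missing $w$ given clauses has its true variables in a fixed set of size less than $w$. This gives (F2).

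By the Chernoff bound every positive clause contains at least $\lambda m$ of Bob's variables. If it has $d_i$ of them in block $i$, the fraction in (F3) is $\prod_i(1-d_i/m)\le e^{-\lambda}$.
\end{proof}

\paragraph{A Gap in Protocol Size.} The \emph{cost} of a rectangle is the least number of leaves of a protocol on it such that, at each leaf, all points falsify a common clause. A set of clauses \emph{covers} a row $x$ of $X\times Y$ if every point of $\{x\}\times Y$ falsifies one of them; similarly for columns. Let $Q=(4w)^w=k^{O(k)}$.

\begin{lemma}\label{lem:gap}
From a rectangle of cost $P$ one can delete at most $PQ$ rows and at most $PQ$ columns so that the remainder has cost at most $Q$, and each of its rows is covered by fewer than $w$ clauses.
\end{lemma}
\begin{proof}
We visit the nodes of the protocol from the leaves up, deleting rows and columns from the whole rectangle. We maintain that, in what remains of each visited node, every row and column is covered by fewer than $w$ clauses. At a leaf one clause suffices.

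Let $X\times Y$ be what remains of an internal node whose children have been visited. Each of its rows and columns is covered by at most $2w$ clauses. For each sequence $\sigma$ of positive clauses, choose if possible a column $y_\sigma\in Y$ that misses no clause of $\sigma$. Choose also a smallest set $C_\sigma$ of clauses covering $y_\sigma$. The column $y_\sigma$ misses every clause of $C_\sigma$, so none of them is in $\sigma$.

A row $x\in X$ determines a sequence as follows. Start with $\sigma$ empty, and repeatedly append the first clause of $C_\sigma$ that $(x,y_\sigma)$ falsifies. Stop when the length is $w$ or $y_\sigma$ does not exist. The row $x$ misses every clause of its sequence. So a sequence of length less than $w$ covers $x$.

At most $(2w)^w$ sequences of length $w$ arise. By (F2), at most $Q$ rows have such a sequence, and we delete these rows. By symmetry, deleting at most $Q$ columns completes the step. There are fewer than $P$ internal nodes.

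At the root, Alice announces the sequence of her row, one of at most $(2w)^w$. Bob then announces a clause in it that he misses. This protocol has at most $Q$ leaves.
\end{proof}

\paragraph{Unbalanced Intervals.} Let $N_A$ and $N_B$ be the numbers of variables of Alice and Bob; both are divisible by $t$. Given an order, cut it after Alice's $(jN_A/t)$th variable and after Bob's $(jN_B/t)$th variable, for $j=1,\ldots,t-1$. This gives fewer than $2t$ \emph{intervals}. For a point, let $a_j$ and $b_j$ be the numbers of true variables of Alice and Bob in interval $j$. Naming one of Alice's variables takes about $K$ times as many bits as naming one of Bob's, so we compare $Ka_j$ with $b_j$.

\begin{lemma}\label{lem:imb}
If $K$ is large enough, then for every order one can delete a $2^{-\Omega(t)}$ fraction of the rows and of the columns so that every remaining point satisfies
\begin{equation}\label{eq:imb}
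\sum_j|Ka_j-b_j|\ge 2\Delta\qquad\text{and}\qquad Ka_j,\ b_j\le\Delta/12\ \text{ for all } j.
\end{equation}
\end{lemma}
\begin{proof}
To sample a row, choose one variable uniformly in each of Alice's blocks and keep each chosen variable with probability $1/2$. Then condition on keeping exactly $k$. The conditioning multiplies probabilities by at most $2k+1=2^{o(t)}$, so we may ignore it.

The means of $a_j$ and $b_j$ are $O(u^2)=o(\Delta)$. By the Chernoff bound, the rows and columns violating the second condition form a $2^{-\Omega(t)}$ fraction.

Refining intervals does not decrease the sum in (\ref{eq:imb}). So for the first condition we use only Alice's cuts, which give $t$ intervals. Let $\beta_j$ be the mean of $b_j$. For fixed signs, $\sum_j\pm b_j$ is a sum of $Kk$ independent variables with values $\pm1$. Hoeffding's inequality and a union bound over the signs give
\[
\Pr\Big[\sum_j|b_j-\beta_j|>2\sqrt K\Delta\Big]\le 2^te^{-2t}.
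\]

Any $t/2$ intervals contain $k$ of Alice's chosen variables in expectation. Hence, except with probability $2^te^{-k/8}$, there are $t/2$ intervals containing at least $u^2$ chosen variables each. Fix the chosen variables and these intervals. Their counts $a_j$ are independent binomials, each taking any one value with probability at most $1/u$. So each event $|a_j-\beta_j/K|\le u/1000$ has probability at most $2^{-8}$. At least $t/4$ of these events occur with probability at most $2^{t/2}2^{-2t}$. Otherwise $\sum_j|Ka_j-\beta_j|\ge K\Delta/4000$.

Delete the exceptional rows and columns, and choose $K$ with $K/4000-2\sqrt K\ge2$.
\end{proof}

The \emph{profile} of a point is the list of all pairs $(a_j,b_j)$. In interval $j$, the \emph{lighter} player is Bob if $Ka_j>b_j$, and Alice otherwise. A \emph{slice} of the order is the rectangle obtained by fixing the profile and, in each interval, the true variables of the lighter player. We need two facts about slices.

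First, there are few of them. Since $\sum_jKa_j=\sum_jb_j=Kk$, a profile satisfying (\ref{eq:imb}) has $\sum_j\min(Ka_j,b_j)\le Kk-\Delta$. There are $k^{O(k)}$ profiles, and $N_A=2km^K$ and $N_B=Kkm$. So the number of slices satisfying (\ref{eq:imb}) is at most
\begin{equation}\label{eq:slices}
k^{O(k)}m^{-\Delta}H.
\end{equation}

Second, on a slice a function of width $W$ is computed by a protocol with at most $W^{2t}$ leaves. In each interval in turn, the heavier player knows all the variables and announces the subfunction reached at its end.

\paragraph{OBDD Refutations.} We now combine the gap with the count (\ref{eq:slices}).

\begin{theorem}\label{th:obdd}
Let $n$ be the size of $F_\lambda$. Every $\OBDD(\wedge,w,r)$ refutation of $F_\lambda$ has size $n^{\Omega(\log n/\log\log n)}$.
\end{theorem}
\begin{proof}
Suppose there is a refutation of size $s\le m^{u/100}$, and transform it by Lemma~\ref{lem:swap}. On each slice of its order, a line is computed by a protocol with at most $E=s^{4t}$ leaves. Note that $E^3\le m^{\Delta/8}$.

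Apply Lemma~\ref{lem:imb} to all orders in the refutation, and let $\Gamma$ be the rectangle of remaining points. We have deleted a fraction $s^32^{-\Omega(t)}=o(1)$ of the rows and columns. We now go through the lines in turn, shrinking $\Gamma$ so that the following holds for each line $f$.
\begin{description}
\item[(I)] If a rectangle $R\subseteq\Gamma$ lies in a slice of the order of $f$, and $f$ is $0$ on $R$, then $R$ has cost at most $EQ$.
\end{description}
Later deletions preserve (I). Assume (I) for the lines before $f$. We first show that every $R$ as in (I) has cost at most
\[
P=k^{O(k)}m^{\Delta/2}E^2Q.
\]

If $f$ is an axiom, the cost is at most $1$.

If $f$ is inferred from $f'$ and $f''$, run the protocol for $f'$ on $R$. At each leaf either $f'$ is $0$ throughout or $f''$ is $0$ throughout. So the cost is at most $E^2Q$.

Suppose $f$ is obtained by exchanging the variables in positions $i$ and $i+1$. The two orders have the same cuts, except possibly after these positions. So they have the same intervals outside a stretch made of at most three intervals of the new order. Let both players announce their true variables in this stretch. By (\ref{eq:imb}) there are at most $k^{O(k)}m^{\Delta/2}$ outcomes. Each outcome lies in one slice of the old order, where (I) applies.

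Now take every slice that meets $\Gamma$, and every leaf with value $0$ of the protocol for $f$ on it. Intersect the leaf with $\Gamma$, apply Lemma~\ref{lem:gap}, and delete the resulting rows and columns from $\Gamma$. Every such leaf then has cost at most $Q$, which gives (I). By (\ref{eq:slices}), the number of rows deleted, and likewise of columns, is at most
\[
k^{O(k)}m^{-\Delta}H\cdot E\cdot PQ\le k^{O(k)}E^3m^{-\Delta/2}H\le m^{-\Delta/4}H.
\]
The last step holds by (\ref{eq:small}) if $c$ is small enough. Over all lines we delete $o(H)$ rows and columns.

The last line is $\bot$, so each of its slices meets $\Gamma$ in a rectangle of cost at most $EQ$. The players can find the slice of their point by announcing the profile and then the variables that the slice fixes. Hence $\Gamma$ itself has cost at most $k^{O(k)}m^{-\Delta}H\cdot EQ$. One more application of Lemma~\ref{lem:gap} deletes $o(H)$ rows and columns. Afterwards some row remains, and it is covered by fewer than $w$ clauses. So at least half of all columns miss one of these clauses. This contradicts (F3), since $we^{-\lambda}=o(1)$.

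Thus $s>m^{u/100}=n^{\Omega(\log n/\log\log n)}$.
\end{proof}

\subsection*{SDDs}

For an SDD, Lemma~\ref{lem:box} gives a partition into rectangles rather than a protocol. Turning one into the other can square the amount of communication, which we cannot afford. We therefore prove a gap for partitions directly. It needs different formulas, and it uses only the rare parts of a vtree where the imbalance is extreme. All parameters are chosen afresh.

\paragraph{Packed Tseitin Formulas.} Let $d$ be a large prime and $k=d^3$. From an explicit family of bounded degree expanders \cite{HLW06}, take a graph $G$ with $\Omega(k)$ vertices, at most $k$ edges, and degree at most a constant $D$, such that
\[
|\partial U|\ge|U|\quad\text{for every set $U$ of at most half of the vertices.}
\]
Here $\partial U$ is the set of edges leaving $U$. Identify the edges with distinct elements of $\F_d^3$. Give the vertices charges in $\F_2$ with sum $1$. Let $g=\lfloor|V(G)|/4\rfloor$, and fix a constant $0<\zeta\le1$ with $g\ge20\zeta k$.

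Let $K$ be a large integer constant, fixed in Theorem~\ref{th:sdd}. Let $q$ be the least power of two with $q\ge(K+1)d^2$; elements of $\F_q$ are called \emph{symbols}. For $i,e\in\F_d^3$, write $i\sim e$ if $e-i=(\xi,\xi^2,\xi^3)$ for some $\xi\in\F_d$. This relation is $d$-regular. By Weil's bound on character sums \cite{LN97}, its nontrivial singular values are at most $2\sqrt d$.

Alice has one block for each $i\in\F_d^3$, which holds $Kd$ symbols for each $e$ with $i\sim e$. Bob has $d$ blocks for each $i$, and each of them holds one symbol for each $e$ with $i\sim e$. Thus every $e$ receives vectors $x_e\in\F_q^{Kd^2}$ from Alice and $y_e\in\F_q^{d^2}$ from Bob. Put
\[
z_e=\mathrm{Tr}(x_e^{\mathsf T}Cy_e)\in\F_2,
\]
where $C$ is a Cauchy matrix over $\F_q$, so that all its submatrices have full rank. A vertex is \emph{violated} if the sum of $z_e$ over its edges differs from its charge. Some vertex is always violated.

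The formula $\Phi_d$ has one variable for each block and each value of that block. Its block clauses say that exactly one variable of each block is true. For each vertex, and each assignment to the symbols on its edges that violates it, there is one more clause. It is the disjunction of all variables whose values disagree with that assignment.

The formula is unsatisfiable. A block of Alice has $m=q^{Kd^2}$ values, so $\Phi_d$ has size $m^{\Theta(1)}$, and it can be written down in time polynomial in its size. Rows and columns are the assignments satisfying the block clauses. Put
\[
a=\Big\lfloor\frac{\log d}{1280}\Big\rfloor,\quad L=32a,\quad h=\lfloor d^{8/3}\rfloor,\quad b=\frac{Kahd^2}{k},\quad \Lambda=q^b.
\]
Then $\Lambda^k=m^{ah}$. Moreover $b/d\to\infty$, so $k^{O(kd)}=\Lambda^{o(k)}$.

\paragraph{A Gap in Partition Size.} For a rectangle $R$, let $\chi(R)$ be the least number of rectangles in a partition of $R$ such that, in each part, all points violate a common vertex.

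Declare some blocks \emph{free}, holding $kb$ symbols on each side. A \emph{fiber} is obtained by fixing the values of all other blocks. It is a product $\A\times\B$, with $\A=\prod_e\A_e$ and $\B=\prod_e\B_e$, where $\A_e$ and $\B_e$ list the values of the free symbols of $x_e$ and $y_e$. We write $\A_I=\prod_{e\in I}\A_e$, and $\mu$ for uniform measure.

The free symbols are evenly spread. On either side, let $f_e$ be the number of free symbols that $e$ receives. Then $f_e=\sum_{i\sim e}\phi_i$, where $0\le\phi_i\le Kd$ and $\sum_i\phi_i=kb/d$. The singular value bound gives $\sum_e(f_e-b)^2\le4d\sum_i\phi_i^2\le4Kdkb$. Hence $\sum_e|f_e-b|=o(kb)$. It follows that, for every $J\subseteq\F_d^3$,
\begin{equation}\label{eq:spread}
|\A_J|\,|\B_J|\le\Lambda^{2|J|+o(k)}.
\end{equation}
It also follows that the set $J_0$ of those $e$ with fewer than $b/2$ free symbols on some side has size $o(k)$.

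Up to signs of rows and columns, the matrix $(-1)^{z_e}$ on $\A_e\times\B_e$ is a character of a bilinear form. If the form has rank $r$, the matrix has operator norm $q^{-r/2}$ with respect to uniform measures. We have $r\ge b/2$ for $e\notin J_0$, and norms multiply under tensor products. So for all real functions $\alpha$ on $\A$ and $\beta$ on $\B$, and every $I$,
\begin{equation}\label{eq:disc}
\Big|\Ex\Big[\alpha(x)\beta(y)(-1)^{\sum_{e\in I}z_e}\Big]\Big|\le\Lambda^{-|I\setminus J_0|/4}\,\|\alpha\|_2\|\beta\|_2 .
\end{equation}

For a set $U$ of vertices, let $\sigma_U$ be $1$ if an even number of them are violated, and $-1$ otherwise. Up to a constant sign, $\sigma_U=(-1)^{\sum_{e\in\partial U}z_e}$. Put
\[
\psi=\sum_{|U|\le g}\sigma_U .
\]
On a rectangle where a vertex $v$ is violated, the terms for $U$ and $U\cup\{v\}$ cancel, and only terms with $|U|=g$ are left. There are $2^{O(k)}$ of those, and each has $|\partial U|\ge20\zeta k$. By (\ref{eq:disc}), every rectangle $R$ in a fiber therefore satisfies
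\begin{equation}\label{eq:psi}
|\Ex[1_R\,\psi]|\le\chi(R)\,\Lambda^{-4\zeta k}.
\end{equation}

Let $\theta=\zeta/(20D)$ and $\delta=\theta^2/3$. These constants do not depend on $K$.

\begin{lemma}\label{lem:pgap}
Fix the free blocks. To every $X\subseteq\A$ one can assign $X^\flat\subseteq X$ with $\mu(X\setminus X^\flat)\le\Lambda^{-\delta k}$, and likewise $Y^\flat$ to every $Y\subseteq\B$, so that in every fiber
\[
\chi(X\times Y)\le\Lambda^{2\zeta k}\quad\text{implies}\quad\chi(X^\flat\times Y^\flat)\le\Lambda^{\zeta k}.
\]
\end{lemma}

It matters that $X^\flat$ depends neither on $Y$ nor on the values of the other blocks.

\begin{proof}
Call a subset of $\A$ \emph{$J$-dense} if $x_J$ is constant on it and, for every $I$ disjoint from $J$, each value of $x_I$ has probability at most $\Lambda^{\theta|I|}/|\A_I|$ in it. Define the same notion for $\B$.

\emph{The decomposition.} The players start with the sets $X$ and $Y$ and with $J=J_0$, and move alternately. In a move, Alice splits her current set by the value of $x_J$, and partitions each part as follows. While the part is nonempty, she takes a maximal $I$ disjoint from $J$ such that some value of $x_I$ has probability at least $\Lambda^{\theta|I|}/|\A_I|$ in what is left. (The empty set qualifies.) She splits off the elements with that value, which by maximality form a $(J\cup I)$-dense set. She announces the set containing her input and adds its $I$ to $J$. Bob moves in the same way.

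They stop when a move other than the first adds nothing to $J$. This takes at most $k+2$ moves. It partitions $X\times Y$ into \emph{final} rectangles, each with both sides $J$-dense for its own $J\supseteq J_0$.

\emph{The deleted inputs.} A \emph{schedule} is a sequence of $k+2$ disjoint subsets of $\F_d^3$; there are at most $(k+3)^k$. Given a schedule, let Alice make $k+2$ moves alone, starting from $J=\emptyset$ and adding the next set of the schedule to $J$ before each move. Her part in any actual run is an initial segment of such a run. Let $X^\flat$ consist of those $x\in X$ for which her own moves add at most $\theta k$ elements under every schedule.

Fix a schedule, and let $x$ be uniform in $X$. Let $j$ count the elements she has added. Let $\rho$ be the density of her current set among all inputs with the same $x_J$, and put $Z=\rho^{-1/2}\Lambda^{\theta j/2}$. Splitting by the values on further coordinates does not increase $\Ex Z$, by concavity of the square root. If a set is split off when a fraction $p$ of its part is left, its density is at least $p\rho\Lambda^{\theta|I|}$. So $Z$ grows by a factor at most $p^{-1/2}$, whose mean is at most $\int_0^1p^{-1/2}\,dp=2$.

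At the end, therefore, $\Ex Z\le2^{k+2}\mu(X)^{-1/2}$. Since $\rho\le1$, Markov's inequality and a union bound over schedules give
\[
\mu(X\setminus X^\flat)\le(k+3)^k2^{k+2}\Lambda^{-\theta^2k/2}\le\Lambda^{-\delta k}.
\]
Define $Y^\flat$ in the same way.

\emph{The final rectangles.} Let $P$ be a final rectangle meeting $X^\flat\times Y^\flat$. Then $|J|\le3\theta k\le g$. The rectangle is determined by the times at which elements entered $J$ and by the values $x_J$ and $y_J$. By (\ref{eq:spread}), there are at most $\Lambda^{6\theta k+o(k)}$ such rectangles. Density, applied to the complement of $J$, also gives $\mu(P)\ge\Lambda^{-8\theta k-o(k)}$.

Let $\mathcal U$ be the family of vertex sets $U$ with $|U|\le2g$ and $\partial U\subseteq J$. For $U\in\mathcal U$, expansion gives $|U|\le|J|\le g$, and $\sigma_U$ is constant on $P$. We claim that one of these constants is $-1$.

Suppose not. Group the terms of $\psi$ by $I=\partial U\setminus J$. The group of $I=\emptyset$ is $\mathcal U$, and it contributes $|\mathcal U|\ge1$ to the average of $\psi$ on $P$. Every other group has at most $|\mathcal U|$ terms, because the symmetric difference of any two of its sets lies in $\mathcal U$. Apply (\ref{eq:disc}) to the densities of $x_I$ and $y_I$ on $P$, which have norm at most $\Lambda^{\theta|I|/2}$. Each term of the group then has average at most $\Lambda^{-|I|/5}$ in absolute value. Since $\sum_{I\ne\emptyset}\Lambda^{-|I|/5}\le1/2$, we get
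\[
\Ex[1_P\,\psi]\ge\mu(P)/2>\Lambda^{-2\zeta k}.
\]
This contradicts (\ref{eq:psi}), because $\chi(P)\le\chi(X\times Y)\le\Lambda^{2\zeta k}$.

So there is a set $U$ of at most $3\theta k$ vertices such that every point of $P$ violates one of them. Split $P$ by the symbols on the edges at these vertices. By (\ref{eq:spread}), $\chi(P)\le\Lambda^{6D\theta k+o(k)}$. Summing over $P$ gives $\chi(X^\flat\times Y^\flat)\le\Lambda^{12D\theta k+o(k)}\le\Lambda^{\zeta k}$.
\end{proof}

\paragraph{Unbalanced Windows.} We use the uniform distribution on columns. In a random row, each block independently has value zero with probability $1/2$, and a uniform nonzero value otherwise. A variable of Alice is \emph{active} if it stands for a nonzero value.

Give mass $1/(m-1)$ to each active variable, mass $1/(dq^d)$ to each variable of Bob, and mass $0$ to all other nodes of a vtree. Each player has total mass $k$. A \emph{window} is a connected set of nodes with mass less than $2L$ and at most $100$ edges leaving it. For a given point, a window is
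\begin{itemize}
\item an \emph{Alice window} if it contains at least $a$ true active variables and at most $4Ld$ true variables of Bob;
\item a \emph{Bob window} if it contains at least $ad$ true variables of Bob and no true active variable.
\end{itemize}

\begin{lemma}\label{lem:windows}
The nodes of any vtree can be partitioned into at most $k$ connected pieces with the following property. After deleting sets of rows and columns of probability $2^{-\Omega(d^{11/4})}$, every remaining point has at least $d^{11/4}$ Alice windows and at least $d^{11/4}$ Bob windows among the pieces of mass at least $L$.
\end{lemma}
\begin{proof}
Going up from the leaves, cut off a piece whenever the mass accumulated at a node reaches $L$. All pieces have mass less than $2L$, all but possibly the last have mass at least $L$, and at most $2k/L$ edges are cut. The pieces with more than $100$ leaving edges have total mass at most $0.08k$. The pieces where a given player has mass less than $L/8$ hold at most $k/4+L/8$ of that player's mass. So each player has at least $k/(4L)$ \emph{candidates}: pieces that are windows of mass at least $L$, in which the player has mass at least $L/8=4a$.

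Bob's expected number of true variables is at most $2Ld$ in every piece, and at least $4ad$ in each of his candidates. Apply the Chernoff bound to the total in any $h$ pieces, and take a union bound. Except with probability $2^ke^{-\Omega(dh)}$, fewer than $h$ pieces contain more than $4Ld$ true variables of Bob, and fewer than $h$ of his candidates contain less than $ad$.

Each candidate of Alice contains at least $2a$ true active variables in expectation. By the same argument, except with probability $2^{O(k/L)}e^{-\Omega(k)}$, at least half of her candidates contain at least $a$.

Finally, sample a row by first choosing a nonzero value in every block and then replacing each by zero with probability $1/2$. There are $k$ chosen variables, so at least $k/(8L)$ of Bob's candidates contain at most $8L$ of them. Each such candidate ends up with no true active variable with probability at least $2^{-8L}\ge d^{-1/5}$, independently. So at least $2d^{11/4}$ of them do, except with probability $2^{-\Omega(d^{11/4})}$.

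Since $h=o(d^{11/4})$, the lemma follows.
\end{proof}

We redefine slices. Take a point and, for it, $h$ Alice windows and $Kh$ Bob windows, all disjoint. Select $a$ true active variables in each Alice window and $ad$ true variables of Bob in each Bob window, and declare their blocks free. Each side then has $Kahd^2=kb$ free symbols. The \emph{slice} consists of all points obtained by moving each selected variable within its block and its window, with Alice's variables staying active. It is a rectangle inside a fiber.

\paragraph{SDD Refutations.} The argument now follows that of Theorem~\ref{th:obdd}.

\begin{theorem}\label{th:sdd}
Let $n$ be the size of $\Phi_d$. Every $\SDD(\wedge,w,r^*)$ refutation of $\Phi_d$ has size $n^{\Omega(\log\log n)}$.
\end{theorem}
\begin{proof}
Fix $K\ge512/\delta$. Suppose there is a refutation of size $s\le m^{ca}$. Put $E=(2s+2)^{102(K+1)h}$. Since $\Lambda^k=m^{ah}$, we have $E\le\Lambda^{\delta k/4}$ if the constant $c>0$ is small enough.

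A window is determined by one of its nodes and its leaving edges. So in a given vtree there are at most $E$ choices for the windows of a slice. Remove their leaving edges and apply Lemma~\ref{lem:box} to a line. This gives at most $E$ boxes. On the slice, the contents of Alice windows depend only on the row, the contents of Bob windows depend only on the column, and all other variables are constant. So each box meets the slice in a rectangle.

Apply Lemma~\ref{lem:windows} to every vtree of the refutation, and let $\Gamma$ be the remaining rectangle. As $\log s=O(d^2\log^2d)$, the deleted rows and columns have probability $o(1)$. We shrink $\Gamma$ so that the following holds for each line $f$ in turn.
\begin{description}
\item[(I$'$)] If a rectangle $R\subseteq\Gamma$ lies in a slice of the vtree of $f$, and $f$ is $0$ on $R$, then $\chi(R)\le E\Lambda^{\zeta k}$.
\end{description}

\emph{A weak bound.} Assuming (I$'$) for the earlier lines, we show that $\chi(R)\le\Lambda^{2\zeta k}$. For an axiom, $\chi(R)\le1$. For an inference from $f'$ and $f''$, splitting $R$ by the boxes of $f'$ gives $\chi(R)\le E^2\Lambda^{\zeta k}$.

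Suppose $f$ is obtained by restructuring from a vtree $T'$. Discard the at most ten windows of the slice that contain a node whose neighbours change. The others are windows of $T'$. Split $R$ by the values of the free blocks of the discarded windows, into at most $m^{10a}=\Lambda^{o(k)}$ parts.

Take a point in one part, and consider the pieces that Lemma~\ref{lem:windows} provides for it in $T'$. A retained window contains at most one of them. Any other piece that it meets contains one of its leaving edges. So the retained windows meet only $O(h)=o(d^{11/4})$ of the pieces. We can therefore replace the discarded windows by untouched pieces of the same types. Keeping the selected variables in the retained windows, we obtain a slice of $T'$ that contains the whole part. Hence $\chi(R)\le\Lambda^{o(k)}E\Lambda^{\zeta k}$.

\emph{Restoring (I$'$).} For each slice and each box on which $f$ is $0$, write their intersection with $\Gamma$, if nonempty, as $X\times Y$. Delete all the sets $X\setminus X^\flat$ and $Y\setminus Y^\flat$ simultaneously. Lemma~\ref{lem:pgap} then gives (I$'$).

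We bound the probability of the deleted rows. The set $X$ is determined by the values of Alice's other blocks together with the following data:
\begin{itemize}
\item the windows and the box, with at most $E^2$ choices;
\item the free blocks of each window, with $k^{O(kd)}$ choices;
\item Bob's true variables in the Alice windows, with at most $(kdq^d+1)^{4Ldh}=\Lambda^{128k/K+o(k)}$ choices.
\end{itemize}
Fix these data. Each nonzero value of a block has probability at most $1/m$. So, given the values of Alice's other blocks, $X\setminus X^\flat$ has probability at most $\Lambda^{-\delta k}$. The deleted rows therefore have probability at most $\Lambda^{-\delta k/4+o(k)}$.

The same bound holds for columns. Indeed, Alice's true variables in the Bob windows are not active, so there are at most $2^k$ choices for them. Over all lines we lose probability $o(1)$ on each side.

\emph{The contradiction.} With probability at least $1-k2^{-d}$, every $e$ receives symbols from some nonzero block of Alice. So there is a set $B$ of her blocks such that every $e$ receives symbols from $B$, and $\Gamma$ retains a $1-o(1)$ fraction of the rows whose nonzero blocks are exactly $B$. Let $\Gamma'$ be the restriction of $\Gamma$ to these rows. Take expectations with respect to the uniform measure on all points where Alice's blocks outside $B$ are zero. In this space $\Gamma'$ has measure $1-o(1)$, and each $z_e$ is given by a form of rank at least $d$. The term $U=\emptyset$ and the norm bound behind (\ref{eq:disc}) give
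\[
\Ex[1_{\Gamma'}\,\psi]\ge1-o(1)-\sum_{0<|U|\le g}q^{-d|U|/2}=1-o(1).
\]

On the other hand, take the pieces of the last vtree. Split $\Gamma'$ into $k^{O(kd)}$ rectangles according to which piece holds the true variable of each block. In each of these rectangles, Lemma~\ref{lem:windows} lets us choose windows and free blocks that serve all its points. The corresponding fibers partition the space, and each meets the rectangle inside one slice. The last line is $\bot$, so (I$'$) and (\ref{eq:psi}) apply in each fiber. Averaging over fibers and summing over the rectangles gives
\[
|\Ex[1_{\Gamma'}\,\psi]|\le k^{O(kd)}E\Lambda^{\zeta k}\Lambda^{-4\zeta k}=o(1),
\]
a contradiction. Thus $s>m^{ca}$, and $a=\Theta(\log d)=\Theta(\log\log n)$.
\end{proof}

By Lemma~\ref{lem:swap}, the explicit formulas $\Phi_d$ also need $\OBDD(\wedge,w,r)$ refutations of size $n^{\Omega(\log\log n)}$.

\section{Discussion}\label{sect:disc}\label{sect:disc}

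We have shown that conjunction, weakening, and dynamic restructuring together do not give short refutations of all unsatisfiable CNFs, for either OBDDs or SDDs. A run of a solver that uses these operations on the input clauses is a refutation in our sense. The bounds therefore hold for every schedule of conjunctions and quantifications, every way of reusing earlier diagrams, and every heuristic for choosing orders or searching vtrees by local moves.

The proofs use little about the syntax of the lines. Theorem~\ref{th:obdd} needs only a bound on the number of subfunctions. Theorem~\ref{th:sdd} needs only Lemma~\ref{lem:box}, so it applies equally to compressed and uncompressed SDDs.

\paragraph{Questions.} Our bounds are not exponential, and our formulas cannot give exponential bounds. They have polylogarithmically many blocks, so trying all values of the blocks refutes them in quasipolynomial size. Are there exponential lower bounds for $\OBDD(\wedge,w,r)$? The formulas also have wide clauses, and we do not know a superpolynomial bound for CNFs of bounded width.

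For SDDs we have no analogue of Lemma~\ref{lem:swap}. Theorem~\ref{th:sdd} therefore leaves open the system in which a single step may replace the vtree by an arbitrary one. It also leaves open the system of \cite{BM26} whose lines are structured deterministic NNFs, because Lemma~\ref{lem:box} uses closure under negation.

\end{document}
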